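\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Fne}{\mathcal{F}^{\mathrm{ne}}}
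\newcommand{\lb}[2]{[\,#1\,{}_{\lambda}\,#2\,]}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gh}{gh}

\begin{document}

\title{A short proof of the factorization of SUSY W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an odd nilpotent element in an $\mathfrak{osp}(1|2)$ subalgebra of a basic Lie superalgebra $\g$, and let $F=-\frac12[f,f]$. Linshaw, Song and Suh proved that, at every noncritical level, the SUSY W-algebra $W^k_{N=1}(\g,f)$ is the tensor product of $W^k(\g,F)$ and a free field algebra. We give a short proof by showing that the factorization already holds for the BRST complexes, up to a Koszul complex. The argument treats all noncritical levels at once and uses neither screening operators nor characters. We also show that the resulting isomorphism is compatible with the Miura maps, and that it extends to the reduction of modules.
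\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a basic Lie superalgebra with a subalgebra $\mathfrak{s}\simeq\mathfrak{osp}(1|2)$. Two vertex algebras are attached to these data by quantum Hamiltonian reduction. The even nilpotent $F\in\mathfrak{s}$ gives the W-algebra $W^k(\g,F)$ of Kac, Roan and Wakimoto \cite{KRW03}. The odd nilpotent $f\in\mathfrak{s}$, with $F=-\frac12[f,f]$, gives the supersymmetric (SUSY) W-algebra $W^k_{N=1}(\g,f)$ of \cite{MR94,MRS21}. Madsen and Ragoucy \cite{MR94} argued that the two differ only by free fields of weight $\frac12$. This was proved for principal $f$ by Genra, Song and Suh \cite{GSS25}, and in general by Linshaw, Song and Suh, in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{LSS25}}]\label{thm:main}
Let $k\neq-h^\vee$. The weight $\frac12$ fields of $W^k_{N=1}(\g,f)$ generate the free field algebra $\cF(\g_0^f)$, and
\[
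W^k_{N=1}(\g,f)\simeq W^k(\g,F)\otimes\cF(\g^f_0),\qquad
W^k(\g,F)\simeq\Com\big(\cF(\g_0^f),W^k_{N=1}(\g,f)\big).
\]
These isomorphisms are induced by the explicit map $\iota$ in \eqref{eq:iota} between the targets of the Miura maps.
\end{theorem}

The proof in \cite{LSS25}, the only one we know for general $f$, starts from the theorems of Genra \cite{Gen17} and Song \cite{Son24}, which realize the two algebras at generic level as kernels of screening operators. The screening operators are matched by computation, and the resulting embedding is shown to be onto by comparing graded dimensions. The remaining levels are reached through the injectivity of both Miura maps and a continuity argument.

The proof in this paper needs none of these ingredients. We change generators in the SUSY BRST complex and obtain an isomorphism of differential vertex algebras (Theorem \ref{thm:complex})
\begin{equation}\label{eq:intro}
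C^k_{N=1}(\g,f)\simeq\cK\otimes C^k(\g,F)\otimes\cF(\g_0^f),
\end{equation}
where $C^k(\g,F)$ is the ordinary BRST complex and $\cK$ is a Koszul complex. The factor $\cK$ is generated by the fields
\begin{equation}\label{eq:introX}
\phi_u\quad(u\in\n),\qquad \tfrac12(\bar a+J_{\bar a})\quad(a\in\n_-)
\end{equation}
and their images under the differential $Q$. Here $\phi_u$ is an antighost and $J_{\bar a}$ is the usual ghost correction of the current $\bar a$. These generators have constant $\lambda$-brackets, so $\cK$ splits off as a tensor factor. The brackets and the differential on the complementary factor are then almost entirely forced by ghost number and by $Q^2=0$.

The idea of comparing the two complexes goes back to \cite[Section 3]{MR94}, where the fields $\phi_u$, $J_{\bar a}$ and their images under $Q$ are set equal to zero. This cannot be done in a vertex algebra, since some of their brackets are nonzero constants. Nor are they free fields in general, since $\lb{QJ_{\bar a}}{J_{\bar b}}$ is a nonzero multiple of the ghost attached to $[a,b]$. The average in \eqref{eq:introX} removes this term, and it is the main new observation here. For gauged supersymmetric WZW models, where the gauged subalgebra is nondegenerate, Figueroa-O'Farrill and Stanciu \cite[Section 7]{FS95} split off a similar Koszul complex by a conjugation. We also use the decoupling of free fields of Goddard and Schwimmer \cite{GS88}, with the projector of Deckmyn and Thielemans \cite{DT93}, and the Kac--Todorov currents \cite{KT85}. The map $\iota$ is taken from \cite{LSS25}, but no result of that paper is used.

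In Section \ref{sec:free} we prove the two classical decoupling lemmas in the form we need. Section \ref{sec:BRST} fixes the notation for the complexes and the Miura maps. Section \ref{sec:proof} contains the proofs of \eqref{eq:intro} and Theorem \ref{thm:main}.

\section{Free fields and SUSY affine vertex algebras}\label{sec:free}

Vertex algebras are $\ZZ/2\ZZ$-graded, and commutation is understood in the super sense. The parity of $a$ is $p(a)\in\{0,1\}$. We write $\langle S\rangle$ for the vertex subalgebra generated by $S$, and $\Com(S,V)$ for the commutant of $S$ in $V$. We put $\ii=\sqrt{-1}$. For homogeneous elements of a Lie superalgebra,
\begin{equation}\label{eq:i}
\ii^{\,p(a)+p(b)+p([a,b])}=(-1)^{p(a)p(b)+p(a)+p(b)}.
\end{equation}

\subsection{Free fields}
A finite-dimensional subsuperspace $U$ of a vertex algebra $V$ is a \emph{space of free fields} if $\lb{y}{y'}=\langle y,y'\rangle$ is a scalar for all $y,y'\in U$ and the form $\langle\,,\rangle$ is nondegenerate. Choose homogeneous bases of $U$ with $\langle y^i,y_j\rangle=\delta_{ij}$, and consider the pairs of operators
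\begin{equation}\label{eq:pairs}
(t,t^*)=\big((y_i)_{(-n-1)},\,(y^i)_{(n)}\big),\qquad n\geq0.
\end{equation}
They satisfy $[t^*,t]=1$, and all other supercommutators among them vanish. Hence $\langle U\rangle$ is the space of superpolynomials in the variables $t$, on which $t^*$ acts as $\partial/\partial t$. In particular, the center of $\langle U\rangle$ is $\CC$.

\begin{lemma}[cf. \cite{GS88,DT93}]\label{lem:free}
Let $V=\bigoplus_{w\in\frac12\ZZ_{\geq0}}V_w$ with $(V_w)_{(n)}V_{w'}\subset V_{w+w'-n-1}$, and let $U\subset V_0\oplus V_{1/2}$ be a space of free fields. Then $V=\langle U\rangle\otimes\Com(U,V)$. The operator
\begin{equation}\label{eq:P}
P=\prod_{(t,t^*)}P_t,\qquad P_t=\sum_{m\geq0}\frac{(-1)^m}{m!}\,t^m(t^*)^m,
\end{equation}
projects $V$ onto $\Com(U,V)$ and commutes with the modes of $\Com(U,V)$.
\end{lemma}

\begin{proof}
The operator $(y^i)_{(n)}$ lowers the grading by at least $n+\frac12$. So each vector is killed by all but finitely many monomials in the $t^*$, and $P$ is well defined. For one pair, even or odd, the relation $[t^*,t]=1$ gives $t^*P_t=0$ and $\sum_m\frac1{m!}t^mP_t(t^*)^m=1$. Thus $V=\CC[t]\otimes\ker t^*$, with $t^*=\partial/\partial t$, and $P_t$ is evaluation at $t=0$. Apply this to all the pairs, and note that $\Com(U,V)$ is the common kernel of the $t^*$.
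\end{proof}

\subsection{SUSY affine vertex algebras}
Let $\fa$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\,|\,)$ and Killing form $\kappa_\fa$, and let $\nu\in\CC^\times$. The vertex algebra $V_{N=1}(\fa)$ has an odd derivation $D$ with $D^2=\partial$. It is freely generated by the fields $\bar a$ and $D\bar a$ for $a\in\fa$, where $p(\bar a)=1-p(a)$, with
\begin{equation}\label{eq:affine}
\begin{gathered}
\lb{\bar a}{\bar b}=\nu(a|b),\qquad \lb{D\bar a}{\bar b}=(-1)^{p(a)p(\bar b)}\overline{[a,b]},\\
\lb{D\bar a}{D\bar b}=(-1)^{p(a)p(b)}\big(D\overline{[a,b]}+\lambda\nu(a|b)\big).
\end{gathered}
\end{equation}
For bases of $\fa$ with $(v^i|v_j)=\delta_{ij}$, put
\[
\cJ^\fa_a=D\bar a+\frac1{2\nu}\sum_i(-1)^{p(v_i)}\no{\bar v^i\,\overline{[a,v_i]}}.
\]

\begin{lemma}[cf. \cite{KT85}]\label{lem:KT}
The fields $\ii^{p(a)}\cJ^\fa_a$ are the currents of a universal affine vertex algebra $V^\tau(\fa)$ with $\tau=\nu(\,|\,)-\frac12\kappa_\fa$, and $V_{N=1}(\fa)=V^\tau(\fa)\otimes\langle\bar\fa\rangle$.
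\end{lemma}

\begin{proof}
Put $T_a=(D\bar a)_{(0)}$, $y_i=\bar v_i$ and $y^i=\bar v^i/\nu$. Then $\cJ^\fa_a=D\bar a-\sigma_a$ with $\sigma_a=\frac12\sum_i\no{(T_ay_i)y^i}$. The derivation $T_a$ is skew for the form $\langle\,,\rangle$ on $\bar\fa$, so the Wick formula gives
\[
\lb{\sigma_a}{y}=\tfrac12\sum_i\langle y^i,y\rangle T_ay_i+\tfrac12\sum_i\langle T_ay,y_i\rangle y^i=T_ay\qquad(y\in\bar\fa).
\]
Hence $\cJ^\fa_a$ commutes with $\bar\fa$, and $\lb{\cJ^\fa_a}{\cJ^\fa_b}=\lb{D\bar a}{D\bar b-\sigma_b}$. The constant term in $\lambda$ differs from $(-1)^{p(a)p(b)}\cJ^\fa_{[a,b]}$ by a quadratic element of $\langle\bar\fa\rangle$. This element commutes with $\bar\fa$, so it is zero. The only other term is linear in $\lambda$, with coefficient
\[
(-1)^{p(a)}\nu(a|b)-\tfrac12\sum_i\langle T_aT_by_i,y^i\rangle=(-1)^{p(a)}\tau(a|b).
\]
The factors $\ii^{p(a)}$ remove the signs. We obtain a surjection $V^\tau(\fa)\otimes\langle\bar\fa\rangle\to V_{N=1}(\fa)$, which is bijective by the PBW theorem.
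\end{proof}

\section{BRST complexes and Miura maps}\label{sec:BRST}

From now on $\g$ is a basic Lie superalgebra with invariant form $(\,|\,)$, so that $\kappa_\g=2h^\vee(\,|\,)$. We assume
\[
\nu:=k+h^\vee\neq0
\]
and fix a square root $\sqrt\nu$. The subalgebra $\mathfrak{s}$ has a basis $E,e,x,f,F$, where $(E,2x,F)$ is an $\mathfrak{sl}(2)$-triple, $[e,e]=2E$ and $[f,f]=-2F$. Let $\g=\bigoplus_{j\in\frac12\ZZ}\g_j$ be the eigenspace decomposition for $\ad x$, so that $e\in\g_{1/2}$ and $f\in\g_{-1/2}$. Put $\n=\g_{>0}$, $\n_-=\g_{<0}$, $\p=\g_{\leq0}$ and $\g_0^f=\g_0\cap\ker\ad f$.

Choose homogeneous bases $\{u_\alpha\}$ of $\n$ and $\{u^\alpha\}$ of $\n_-$ with $(u^\alpha|u_\beta)=\delta_{\alpha\beta}$ and $u_\alpha\in\g_{j_\alpha}$. Write $p(\alpha)=p(u_\alpha)$ and $p(\bar\alpha)=p(\bar u_\alpha)$. A field depending linearly on $u\in\n$, or on $u\in\g_{1/2}$, is extended by zero to the other graded components of $\g$, and a subscript $u_\alpha$ is shortened to $\alpha$.

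\subsection{W-superalgebras}
The complex of \cite{KRW03} is $C=C^k(\g,F)=V^k(\g)\otimes\cF^{\mathrm{ch}}\otimes\Fne$. The free field algebra $\cF^{\mathrm{ch}}$ has generators $\varphi^\alpha,\varphi_\alpha$ of parity $p(\bar\alpha)$, and $\Fne$ has generators $\Phi_u$ of parity $p(u)$ for $u\in\g_{1/2}$. Their nonzero brackets are determined by
\[
\lb{\varphi^\alpha}{\varphi_\beta}=\delta_{\alpha\beta},\qquad\lb{\Phi_u}{\Phi_v}=(F|[u,v]).
\]
Our $\varphi^\alpha$ is $(-1)^{p(\alpha)}$ times that of \cite{KRW03,KW04}. By definition $W^k(\g,F)=H(C,\cQ)$, where $\cQ=\mathrm{d}_{(0)}$ and
\begin{equation}\label{eq:d0}
\mathrm{d}=\sum_\alpha\no{\big(u_\alpha+(-1)^{p(\alpha)}\Phi_\alpha+(F|u_\alpha)\big)\varphi^\alpha}
+\frac12\sum_{\alpha,\beta}(-1)^{p(\alpha)}\no{\varphi_{[u_\alpha,u_\beta]}\varphi^\beta\varphi^\alpha}.
\end{equation}
For $a\in\g$ put $\mathrm{J}_a=a+\sum_\alpha(-1)^{p(\alpha)}\no{\varphi^\alpha\varphi_{[u_\alpha,a]}}$. Then
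\begin{equation}\label{eq:Qvarphi}
\cQ\varphi_u=\mathrm{J}_u+(-1)^{p(u)}\Phi_u+(F|u)\qquad(u\in\n).
\end{equation}

\subsection{SUSY W-algebras}
The complex of \cite{MR94,MRS21} is $C_{N=1}=C^k_{N=1}(\g,f)=V_{N=1}(\g)\otimes\cF^{\mathrm{ch}}_{N=1}$. The second factor is the free field algebra with generators $\phi^\alpha,D\phi^\alpha,\phi_\alpha,D\phi_\alpha$, where $p(\phi^\alpha)=p(\bar\alpha)$ and $p(\phi_\alpha)=p(\alpha)$. Their nonzero brackets are determined by
\[
\lb{D\phi^\alpha}{\phi_\beta}=\lb{D\phi_\beta}{\phi^\alpha}=\delta_{\alpha\beta}.
\]
By definition $W^k_{N=1}(\g,f)=H(C_{N=1},Q)$, where $Q=(Dd)_{(0)}$ and
\begin{equation}\label{eq:d1}
d=\sum_\alpha\no{\big(\bar u_\alpha-(f|u_\alpha)\big)\phi^\alpha}
+\frac12\sum_{\alpha,\beta}(-1)^{p(\bar\alpha)p(\beta)}\no{\phi_{[u_\alpha,u_\beta]}\phi^\beta\phi^\alpha}.
\end{equation}
For $a\in\g$ put
\[
J_{\bar a}=\bar a+z_a,\qquad z_a=\sum_\alpha(-1)^{p(\bar a)p(\bar\alpha)}\no{\phi^\alpha\phi_{[u_\alpha,a]}}.
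\]
Let $\pi:\g\to\p$ be the projection along $\n$. The following identities, for $u\in\n$ and $a\in\p$, come from the Wick formula \cite[Section 4]{MRS21}:
\begin{align}
Q\phi^\gamma&=\frac12\sum_{\alpha,\beta}(-1)^{p(\bar\alpha)p(\beta)}(u^\gamma|[u_\alpha,u_\beta])\,\no{\phi^\beta\phi^\alpha},
\qquad Q\phi_u=(-1)^{p(\bar u)}J_{\bar u}-(f|u),\label{eq:Qphi}\\
QJ_{\bar a}&=\sum_\alpha(-1)^{p(\bar a)p(\alpha)}\no{\phi^\alpha\big(J_{\overline{\pi[u_\alpha,a]}}+(f|[u_\alpha,a])\big)}
-\nu\sum_\alpha(a|u_\alpha)D\phi^\alpha.\label{eq:QJ}
\end{align}

\begin{remark}
In \cite{MRS21,LSS25} the cubic term of $d$ is printed with the sign $(-1)^{p(\alpha)p(\bar\beta)}$, which is the correct sign when $\phi_{[u_\alpha,u_\beta]}$ is written last. The element \eqref{eq:d1} is the one that produces the formulas for $Q$ used in those papers.
\end{remark}

\subsection{Gradings and Miura maps}\label{subsec:miura}
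Both complexes are graded by ghost number $\gh$, conformal weight $\Delta$ and \emph{degree} $\deg$. For $a\in\g_j$ the values are
\[
\begin{array}{c|cccc|ccc}
 & a&\varphi_\alpha&\varphi^\alpha&\Phi_u&\bar a&\phi_\alpha&\phi^\alpha\\ \hline
\gh&0&-1&1&0&0&-1&1\\
\Delta&1-j&1-j_\alpha&j_\alpha&\frac12&\frac12-j&\frac12-j_\alpha&j_\alpha\\
\deg&j&j_\alpha&-j_\alpha&0&j&j_\alpha&-j_\alpha
\end{array}
\]
and $D$ raises $\Delta$ by $\frac12$ and preserves $\gh$ and $\deg$. The differentials raise $\gh$ by one, preserve $\Delta$, and do not raise the degree. Their degree-preserving parts are differentials $\cQ_\st$ and $Q_\st$. Formulas \eqref{eq:Qphi} and \eqref{eq:QJ} hold for $Q_\st$ with $f$ replaced by $0$.

The Miura maps are defined through the standard subcomplexes
\[
\widetilde C=\langle\mathrm{J}_\p,\Phi_\alpha,\varphi^\alpha\rangle\subset C,\qquad
\widetilde C_{N=1}=\langle J_{\bar\p},DJ_{\bar\p},\phi^\alpha,D\phi^\alpha\rangle\subset C_{N=1}
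\]
of \cite[Section 4]{KW04} and \cite[Section 4]{MRS21}. They are freely generated by the listed fields, so they have $\gh\geq0$ and $\deg\leq0$. Their parts of degree zero are
\[
V^{\tau_k}(\g_0)\otimes\Fne\qquad\text{and}\qquad V_{N=1}(\g_0),
\]
where $\tau_k=\nu(\,|\,)-\frac12\kappa_{\g_0}$ and the currents are $\mathrm{J}_a$, respectively $J_{\bar a}$ and $DJ_{\bar a}$, for $a\in\g_0$. These parts have ghost number zero, so they are killed by $\cQ_\st$ and $Q_\st$.

Both inclusions are quasi-isomorphisms. We recall the reason in the SUSY case, because it applies equally to $Q$ and $Q_\st$. The space $R_+=\CC[D](\phi_\n\oplus Q\phi_\n)$ is an acyclic differential Lie conformal algebra, so its enveloping vertex algebra $V(R_+)$ has cohomology $\CC$ \cite[Lemma 3.4]{KW04}, and $C_{N=1}=V(R_+)\otimes\widetilde C_{N=1}$ as a complex. Since $\widetilde C_{N=1}$ has no elements of negative ghost number, we get
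\begin{equation}\label{eq:standard}
H^{-1}(C_{N=1},Q_\st)=0,\qquad V_{N=1}(\g_0)\cap Q_\st C_{N=1}=0.
\end{equation}

By \cite[Theorem 4.1]{KW04} and \cite[Theorem 4.11]{MRS21}, both W-algebras lie in ghost number zero. So each class has a unique representative of ghost number zero in $\widetilde C$ or $\widetilde C_{N=1}$. Taking its component of degree zero defines the \emph{Miura maps}
\[
\mu:W^k(\g,F)\to V^{\tau_k}(\g_0)\otimes\Fne,\qquad\widetilde\mu:W^k_{N=1}(\g,f)\to V_{N=1}(\g_0).
\]
Of this subsection, only the gradings are needed for the factorization \eqref{eq:intro}.

\subsection{The targets of the Miura maps}
Since $(\ad f)^2=-\ad F$, we have
\begin{equation}\label{eq:ff}
([f,u]\,|\,[f,v])=-(-1)^{p(u)}(F|[u,v])\qquad(u,v\in\g_{1/2}).
\end{equation}
The form on the right is nondegenerate by $\mathfrak{sl}(2)$-theory. Hence $\ad f$ maps $\g_{1/2}$ isomorphically onto a nondegenerate subspace of $\g_0$. By invariance, the orthogonal complement of this subspace is $\g_0^f$.

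Let $\cF(\g_0^f)$ be the free field algebra with generators $\bar a$ for $a\in\g^f_0$ and $\lb{\bar a}{\bar b}=(a|b)$. We give its generators $\Delta=\frac12$ and $\gh=\deg=0$, and we give it the zero differential. Put $\cF_0=\langle J_{\bar\g_0}\rangle$. Since $\lb{J_{\bar a}}{J_{\bar b}}=\nu(a|b)$, equation \eqref{eq:ff} gives an isomorphism
\begin{equation}\label{eq:fermions}
\Fne\otimes\cF(\g_0^f)\xrightarrow{\ \sim\ }\cF_0,\qquad
\Phi_u\mapsto\frac{\ii^{1+p(u)}}{\sqrt\nu}J_{\overline{[f,u]}},\qquad
\bar a\mapsto\frac1{\sqrt\nu}J_{\bar a}.
\end{equation}
By Lemma \ref{lem:KT} for $\fa=\g_0$, it extends to an isomorphism
\begin{equation}\label{eq:iota}
\iota:V^{\tau_k}(\g_0)\otimes\Fne\otimes\cF(\g_0^f)\xrightarrow{\ \sim\ }V_{N=1}(\g_0),\qquad
\mathrm{J}_a\mapsto\ii^{p(a)}\cJ^{\g_0}_a,
\end{equation}
where $\cJ^{\g_0}_a\in DJ_{\bar a}+\cF_0$ is formed from the fields $J_{\bar\g_0}$. This is the map $\iota$ of \cite{LSS25}.

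\section{The relation between the two BRST complexes}\label{sec:proof}

\subsection{The factorization}
The proof has four steps.
\begin{itemize}
\item[] (Step 1) Find an acyclic free field subalgebra $\cK\subset C_{N=1}$.
\item[] (Step 2) Identify its commutant with $C\otimes\cF(\g_0^f)$ as a vertex algebra.
\item[] (Step 3) Show that $Q$ acts on the commutant as $\cQ$.
\item[] (Step 4) Take components of degree zero to compare the Miura maps.
\end{itemize}
Together they give the following theorem.

\begin{theorem}\label{thm:complex}
Let $k\neq-h^\vee$.
\begin{enumerate}
\item There are a $Q$-stable vertex subalgebra $\cK\subset C_{N=1}$ with $H(\cK,Q)=\CC$, and an embedding of differential vertex algebras $\Theta:C\otimes\cF(\g_0^f)\to C_{N=1}$ preserving $\gh$ and $\Delta$, such that $C_{N=1}=\cK\otimes\operatorname{im}\Theta$.
\item The induced isomorphism $\Theta_*:W^k(\g,F)\otimes\cF(\g_0^f)\to W^k_{N=1}(\g,f)$ satisfies $\widetilde\mu\circ\Theta_*=\iota\circ(\mu\otimes1)$.
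\end{enumerate}
\end{theorem}

We work with the chain of subalgebras
\[
\cG=\langle\phi^\alpha\rangle\ \subset\ \cB_0=\langle\cG,\phi_\alpha,\bar\g\rangle\ \subset\ \cB=\langle\cB_0,D\phi^\alpha\rangle\ \subset\ \cA=\langle\cB,D\phi_\alpha\rangle .
\]
Write $\cJ_a=\cJ^\g_a$ and $\cV=\langle\cJ_\g\rangle$. By Lemma \ref{lem:KT}, we have $\cV\simeq V^k(\g)$ and $C_{N=1}=\cV\otimes\cA$. On the free field algebra $\cA$, the nonnegative modes of the generators act as partial derivatives. Therefore
\begin{equation}\label{eq:com}
\Com(\cG,\cA)=\cB,\qquad\Com(\cB,\cA)=\cG.
\end{equation}
The fields $\phi^\alpha$, $\phi_\alpha$ and $z_a$ are central in $\cB_0$. By \eqref{eq:Qphi}, their images under $Q$ lie in $\cB_0$. Finally, $Q$ is a derivation, so
\begin{equation}\label{eq:adjoint}
\lb{Qv}{w}=-(-1)^{p(v)}\lb{v}{Qw}\qquad\text{whenever $\lb vw$ is a scalar.}
\end{equation}

\subsubsection{\textup{(Step 1)}}
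For $a\in\n_-$ put
\[
\eta_a=\tfrac12(\bar a+J_{\bar a})=\bar a+\tfrac12z_a,
\]
and let
\[
X=\phi_\n\oplus\eta_{\n_-}\subset\cB_0,\qquad\cK=\langle X,QX\rangle\subset\cB.
\]

\begin{lemma}\label{lem:K}
The sum $X+QX$ is direct and is a space of free fields, and $H(\cK,Q)=\CC$.
\end{lemma}

\begin{proof}
Computing in $\cB_0$ with \eqref{eq:Qphi}, we find
\begin{equation}\label{eq:pairing}
\lb XX=0,\qquad\lb{Q\phi_u}{\phi_v}=0,\qquad\lb{Q\phi_u}{\eta_a}=(-1)^{p(\bar u)}\nu(u|a).
\end{equation}
By \eqref{eq:adjoint}, also $\lb{Q\eta_a}{\phi_u}=\pm\nu(u|a)$. For $a,b\in\n_-$, expanding both sides shows that
\[
\lb{Q\eta_a}{\eta_b}=\tfrac12\lb{QJ_{\bar a}}{\bar b}+\tfrac12\lb{Q\bar a}{J_{\bar b}}+\tfrac14\lb{Qz_a}{z_b}.
\]
The first term vanishes by \eqref{eq:QJ}, because $(\p|\n_-)=0$. By \eqref{eq:adjoint}, the second equals $\pm\frac12\lb{\bar a}{QJ_{\bar b}}$, and it vanishes for the same reason. The third vanishes because $Qz_a\in\cB_0$ and $z_b$ is central in $\cB_0$.

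Thus $(\xi,\xi')\mapsto\lb{Q\xi}{\xi'}$ is a nondegenerate scalar form on $X$. By \eqref{eq:adjoint} and $Q^2=0$, we have $\lb{QX}{QX}=0$. So $Q$ is injective on $X$, and $X$ and $QX$ are isotropic spaces in duality. This proves the first claim. Since $[Q,\xi_{(-n-1)}]=(Q\xi)_{(-n-1)}$, the complex $\cK$ is the supersymmetric algebra of the acyclic complex $\CC[\partial]\otimes(X\oplus QX)$. Its cohomology is $\CC$.
\end{proof}

\begin{lemma}\label{lem:B}
The space $U=X\oplus QX\oplus J_{\bar\g_0}\subset C_{N=1}$ satisfies the hypotheses of Lemma \ref{lem:free}, and
\[
\cB=\cK\otimes\cF_0\otimes\cG.
\]
\end{lemma}

\begin{proof}
The fields $\phi^\alpha$ and $J_{\bar a}$, for $a\in\g_0$, commute with $X$. By \eqref{eq:Qphi} and \eqref{eq:QJ}, their images under $Q$ lie in $\cG$, so these images commute with $X$ too. By \eqref{eq:adjoint}, the fields themselves commute with $QX$. Hence $\cK$, $\cF_0$ and $\cG$ commute pairwise, and $U$ is a space of free fields.

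The grading $\Delta+\deg$ on $C_{N=1}$ is nonnegative. It equals $\frac12$ on $X\oplus J_{\bar\g_0}$, and $Q$ does not raise it. So Lemma \ref{lem:free} applies, and $\langle U,\cG\rangle=\cK\otimes\cF_0\otimes\cG$.

This subalgebra of $\cB$ contains $\phi^\alpha$ and $\phi_\alpha$, hence every $z_a$. It then contains $\bar a$ for $a$ in $\n$, $\g_0$ and $\n_-$, because it contains $Q\phi_a$, $J_{\bar a}$ and $\eta_a$, respectively. So it contains $\cB_0$. Finally, $Q\eta_{u^\alpha}\in-\nu D\phi^\alpha+\cB_0$ by \eqref{eq:QJ}, so it is all of $\cB$.
\end{proof}

\begin{remark}\label{rem:st}
The proofs of Lemmas \ref{lem:K} and \ref{lem:B} remain valid when $f$ is replaced by $0$ in \eqref{eq:Qphi} and \eqref{eq:QJ}. So both lemmas also hold for $Q_\st$ and $\cK_\st=\langle X,Q_\st X\rangle$.
\end{remark}

\subsubsection{\textup{(Step 2)}}
The algebra $\cG$ is generated by commuting fields of ghost number one. Therefore Lemma \ref{lem:B} and \eqref{eq:com} have the following consequence.

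\begin{lemma}\label{lem:rigid}
Let $v\in\cA$ commute with $U$ and with $\cG$. Then $v\in\cG$. In particular, $v=0$ if $\gh v<0$, and $v$ is a scalar if $\gh v=0$. \qed
\end{lemma}

Let $P$ be the projector \eqref{eq:P} attached to $U$, and define new antighosts
\[
b_u=P(D\phi_u)\in\Com(U,\cA)\qquad(u\in\n).
\]
We will not need an explicit formula for them.

\begin{lemma}\label{lem:b}
We have $\lb{\phi^\alpha}{b_\beta}=(-1)^{p(\alpha)}\delta_{\alpha\beta}$, $\lb{b_\alpha}{b_\beta}=0$ and $b_\alpha-D\phi_\alpha\in\cB$.
\end{lemma}

\begin{proof}
The modes of $\phi^\alpha$ commute with $P$, so $\lb{\phi^\alpha}{b_\beta}=\lb{\phi^\alpha}{D\phi_\beta}=(-1)^{p(\alpha)}\delta_{\alpha\beta}$. By \eqref{eq:com}, this also gives $b_\beta-D\phi_\beta\in\cB$. By the Jacobi identity, the coefficients of $\lb{b_\alpha}{b_\beta}$ commute with $U$ and with $\cG$. They have ghost number $-2$, so they vanish by Lemma \ref{lem:rigid}.
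\end{proof}

Thus $\cE=\langle\phi^\alpha,b_\alpha\rangle$ is a free field algebra commuting with $U$. By Lemmas \ref{lem:B} and \ref{lem:b}, $U$ and $\cE$ generate $\cA$. Hence $\cA=\cK\otimes\cE\otimes\cF_0$, and
\begin{equation}\label{eq:split}
C_{N=1}=\cK\otimes C',\qquad C'=\cV\otimes\cE\otimes\cF_0=\Com(\cK,C_{N=1}).
\end{equation}
The subalgebra $C'$ is $Q$-stable, being the commutant of a $Q$-stable subalgebra. Put $s=\ii\sqrt\nu$. By Lemmas \ref{lem:KT} and \ref{lem:b}, the assignments \eqref{eq:fermions} and
\begin{equation}\label{eq:Theta}
a\mapsto s^{2j}\,\ii^{p(a)}\cJ_a\quad(a\in\g_j),\qquad
\varphi^\alpha\mapsto s^{-2j_\alpha}\,\ii^{-p(\alpha)}\phi^\alpha,\qquad
\varphi_\alpha\mapsto s^{2j_\alpha}\,\ii^{-p(\alpha)}b_\alpha
\end{equation}
define an isomorphism of vertex algebras $\Theta:C\otimes\cF(\g_0^f)\to C'$. The space $U$ is graded by $\gh$ and $\Delta$. Taking homogeneous bases in \eqref{eq:pairs}, we see that $P$ preserves these two gradings, and so does $\Theta$.

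\subsubsection{\textup{(Step 3)}}
In this step we identify $C\otimes\cF(\g_0^f)$ with $C'$ by $\Theta$.

\begin{proposition}\label{prop:Q}
We have $Q=\cQ$ on $C'$.
\end{proposition}

\begin{proof}
Put $r=Dd-\Theta(\mathrm{d})$ and $R=r_{(0)}$, so that $R=Q-\cQ$ on $C'$. By \eqref{eq:i} and Lemma \ref{lem:b}, both $Dd$ and $\Theta(\mathrm{d})$ are congruent modulo the subspace $\cB$ to
\[
\sum_\alpha\no{\cJ_{u_\alpha}\phi^\alpha}+\frac12\sum_{\alpha,\beta}(-1)^{p(\bar\alpha)p(\beta)}\no{(D\phi_{[u_\alpha,u_\beta]})\phi^\beta\phi^\alpha}.
\]
Hence $r\in\cB$. So $R$ preserves $\cA$, and it kills $\cV$ and $\cG$.

The only part of $\Theta(\mathrm{d})$ that does not commute with $\cF_0$ is $\nu^{-1}\sum_{j_\alpha=1/2}(-1)^{p(\alpha)}\no{\phi^\alpha J_{\overline{[f,u_\alpha]}}}$. Therefore, for $a\in\g_0$,
\[
\cQ J_{\bar a}=\sum_\alpha(-1)^{p(\alpha)}(f|[u_\alpha,a])\,\phi^\alpha .
\]
This equals $QJ_{\bar a}$ by \eqref{eq:QJ}, since only terms with $p(\alpha)=p(\bar a)$ contribute. So $R$ kills $\cF_0$.

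It remains to treat $\varphi_u$ for $u\in\n$. The element $R\varphi_u$ lies in $\cA\cap C'$, so it commutes with $\cK$. The brackets of $\varphi_u$ with the generators of $\cF_0$ and $\cG$ are scalars, and applying $R$ to them shows that $R\varphi_u$ commutes with $\cF_0$ and $\cG$. It has ghost number zero, so by Lemma \ref{lem:rigid} it is a scalar $\epsilon(u)$. Since $R$ preserves $\Delta$, the functional $\epsilon$ vanishes on $\g_j$ for $j\neq1$. By \eqref{eq:Qvarphi},
\[
0=Q^2\varphi_u=(\cQ+R)\big(\cQ\varphi_u+\epsilon(u)\big)=R\,\mathrm{J}_u=-\sum_\alpha\epsilon([u_\alpha,u])\,\varphi^\alpha .
\]
So $\epsilon$ also vanishes on $[\n,\n]$. But $\g_1=[E,\g_0]=[e,[e,\g_0]]\subset[\n,\n]$. Hence $\epsilon=0$, and the derivation $R$ kills every generator of $C'$.
\end{proof}

Lemma \ref{lem:K}, equation \eqref{eq:split} and Proposition \ref{prop:Q} prove Theorem \ref{thm:complex}(1). By the K\"unneth formula, $\Theta$ induces an isomorphism of vertex algebras
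\[
\Theta_*:W^k(\g,F)\otimes\cF(\g_0^f)\xrightarrow{\ \sim\ }W^k_{N=1}(\g,f).
\]

\subsubsection{\textup{(Step 4)}}
By the proof of Lemma \ref{lem:K}, the form $\lb{Q\xi}{\xi'}$ on $X$ pairs elements of opposite degrees. Since $Q$ does not raise the degree, we may choose the bases in \eqref{eq:pairs} so that no operator $t^m(t^*)^m$ raises it. Hence neither $P$ nor $\Theta$ raises the degree. The degree-preserving part $\Theta_0$ of $\Theta$ is then a homomorphism of vertex algebras, and $\Theta_0\cQ_\st=Q_\st\Theta_0$.

\begin{lemma}\label{lem:iota}
For every $v\in V^{\tau_k}(\g_0)\otimes\Fne\otimes\cF(\g_0^f)$, the element $\Theta_0(v)-\iota(v)$ is $Q_\st$-exact.
\end{lemma}

\begin{proof}
Both maps send this algebra to $Q_\st$-cocycles, so they induce homomorphisms to $H(C_{N=1},Q_\st)$. It suffices to compare them on generators. They agree on $\Fne\otimes\cF(\g_0^f)$ by definition. Let $a\in\g_0$. By \eqref{eq:i} and Lemma \ref{lem:b}, both $\Theta(\mathrm{J}_a)$ and $\iota(\mathrm{J}_a)$ are congruent modulo $\cB$ to
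\[
\ii^{p(a)}\Big(\cJ_a+\sum_\alpha(-1)^{p(a)p(\bar\alpha)}\no{\phi^\alpha D\phi_{[u_\alpha,a]}}\Big).
\]
Since $\cB$ is graded by degree, the cocycle $r_a=\Theta_0(\mathrm{J}_a)-\iota(\mathrm{J}_a)$ lies in $\cB$. Both of its terms commute with $\cF_0$, so $r_a\in\cK_\st\otimes\cG$ by Remark \ref{rem:st}. By the same remark, $H^0(\cK_\st\otimes\cG,Q_\st)=H^0(\cG,Q_\st)$ is spanned by the vacuum. As $r_a$ has ghost number $0$ and conformal weight $1$, it is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}(2)]
Let $w\in\widetilde C\otimes\cF(\g_0^f)$ be a cocycle of ghost number zero. Write
\[
\Theta(w)=w'+Qy,\qquad w'\in\widetilde C_{N=1},\quad\gh y=-1.
\]
Neither $\Theta(w)$ nor $w'$ has a component of positive degree. If the top component of $y$ has degree $j>0$, it is therefore $Q_\st$-closed. By \eqref{eq:standard} it equals $Q_\st y'$ with $\deg y'=j$, and replacing $y$ by $y-Qy'$ lowers $j$. So we may assume that $y$ has no component of positive degree.

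Taking components of degree zero gives $\Theta_0(w_0)=w'_0+Q_\st y_0$. By Lemma \ref{lem:iota}, the element $\iota(w_0)-w_0'$ of $V_{N=1}(\g_0)$ is $Q_\st$-exact, so it vanishes by \eqref{eq:standard}. This is the assertion, because $w_0=(\mu\otimes1)[w]$ and $w'_0=\widetilde\mu(\Theta_*[w])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first isomorphism is $\Theta_*$, and it preserves conformal weights. By \cite[Theorem 4.1]{KW04}, $W^k(\g,F)$ is strongly generated by fields of weight at least $1$. So the weight $\frac12$ subspace of $W^k(\g,F)\otimes\cF(\g_0^f)$ is $\bar\g_0^f$, and it generates $\cF(\g_0^f)$. The commutant of this factor is $W^k(\g,F)$, since the center of $\cF(\g_0^f)$ is $\CC$. The last assertion is Theorem \ref{thm:complex}(2).
\end{proof}

\subsection{Corollaries}
The injectivity of the Miura maps was not used above. Since $\Theta_*$ and $\iota$ are isomorphisms, Theorem \ref{thm:complex}(2) shows that the injectivity theorems of \cite{Nak23} and \cite{GSS25} are equivalent in our setting.

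\begin{corollary}
For $k\neq-h^\vee$, the map $\iota$ sends $\operatorname{im}\mu\otimes\cF(\g_0^f)$ onto $\operatorname{im}\widetilde\mu$, and $\widetilde\mu$ is injective if and only if $\mu$ is. \qed
\end{corollary}

The factorization also applies to modules. Let $M$ be a $V^k(\g)$-module. Through the isomorphism $V^k(\g)\simeq\cV$ in \eqref{eq:Theta}, the space $M_{N=1}=M\otimes\langle\bar\g\rangle$ is a $V_{N=1}(\g)$-module.

\begin{corollary}
For $k\neq-h^\vee$ and every $n\in\ZZ$, there is an isomorphism of modules, compatible with $\Theta_*$,
\[
H^n\big(M_{N=1}\otimes\cF^{\mathrm{ch}}_{N=1},(Dd)_{(0)}\big)\simeq
H^n\big(M\otimes\cF^{\mathrm{ch}}\otimes\Fne,\mathrm{d}_{(0)}\big)\otimes\cF(\g_0^f).
\]
\end{corollary}

\begin{proof}
The complex on the left is $M\otimes\cA=\cK\otimes(M\otimes\cE\otimes\cF_0)$. Its differential is $\Theta(\mathrm{d})_{(0)}+r_{(0)}$, with $r\in\cA$ as in the proof of Proposition \ref{prop:Q}. The operator $r_{(0)}$ acts only on $\cA$, where it is $Q$ on $\cK$ and zero on $\cE\otimes\cF_0$. Now apply Lemma \ref{lem:K} and the K\"unneth formula.
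\end{proof}

\end{document}
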